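# Linear-length addressings of Johnson graphs, and the addressing length of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Cioabă, Gilbert, Koolen and McKay gave a Graham–Pollak addressing of the Johnson graph $J(n,k)$ of length $k(n-k)$. We give one of length $2n-3$ for every $k$, which is optimal within a factor of two. We also show that the optimal length is $(1+o(1))n$ for $k\le n^{1/400}$, but exceeds $1.2n$ for $k=\lfloor n/2\rfloor$ and large $n$. For almost all graphs on $n$ vertices, we show that the optimal length is $(1-o(1))n$, and we improve the upper bound $n-(2-o(1))\log_2n$ to $n-3\log_2 n$.

## 1. Introduction

The distance between two words in $\{0,1,*\}^N$ is the number of coordinates in which one word has $0$ and the other has $1$. An *addressing* of length $N$ of a connected graph $G$ is a distance-preserving map $V(G)\to\{0,1,*\}^N$. Let $N(G)$ be the least possible length. This parameter was introduced by Graham and Pollak [4] and is denoted $N_2(G)$ in [1].

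The vertices of the Johnson graph $J(n,k)$ are the $k$-subsets of $[n]$, and the distance between $S$ and $T$ is $|S\setminus T|$. By complementation we may assume $1\le k\le n/2$.

### Previous results

Cioabă, Elzinga, Markiewitz, Vander Meulen and Vanderwoerd [3, Open Problems 3, 4 and 6] asked for the value of $N$ on Johnson graphs and on random graphs. To my knowledge, the best previous bounds are the following.

* **Johnson graphs.** Alon, Cioabă, Gilbert, Koolen and McKay [1] proved $N(J(n,k))\le k(n-k)$. Equality holds for $k=1$, and for $k=2$ with $n=4,5,6$, while $N(J(6,3))=8$. The eigenvalue bound of Witsenhausen [4] gives $N(J(n,k))\ge n-1$. This was raised to $n$ for $k=2$ in [3], and [1] records $n$ as the best known lower bound.
* **Random graphs.** For $G=G(n,1/2)$, with probability tending to one (whp),
$$n/2-O(\sqrt n)\le N(G)\le n-(2-o(1))\log_2 n .$$
The lower bound is stated in [3] and the upper bound is proved in [1]. Graham had guessed that $N(G)=n-1$ whp (see [1]).

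### New results

**Theorem 1.** For all $1\le k\le n/2$, we have $N(J(n,k))\le 2n-3$.

**Theorem 2.** Uniformly for $1\le k\le n^{1/400}$,
$$N(J(n,k))=n+O\big(n^{1-1/183}\big).$$

**Theorem 3.** For $2\le k\le n/2$,
$$N(J(n,k))\ \ge\ n-2+\log_2\frac{\binom{2k}{k}}{3^{k-1}}\ =\ n+k\log_2\tfrac43-O(\log k).$$

Theorem 1 determines the order of magnitude of $N(J(n,k))$ for all $k$. Theorem 2 gives the asymptotic value in a range that includes every fixed $k$; its exponents have not been optimised. In particular, the equality $N(J(n,2))=2(n-2)$, valid for $n=4,5,6$, fails for all large $n$.

The bound in Theorem 3 exceeds $n$ for $k\ge7$. It shows that $N(J(n,k))=(1+o(1))n$ is possible only when $k=o(n)$.

**Theorem 4.** For $G=G(n,1/2)$, whp
$$n-3\big(n\log_2(n+1)\big)^{2/3}\ \le\ N(G)\ \le\ n-3\log_2 n .$$

Thus Graham's guess is correct to first order.

### Notation

We write $[P]$ for the indicator of a statement $P$. A *biclique* on a set $\Omega$ is a pair $(A,B)$ of disjoint subsets. It covers the pairs with one member in $A$ and the other in $B$.

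For a symmetric function $w:\Omega^2\to\mathbb Z_{\ge0}$ with zero diagonal, let $\operatorname{bp}(w)$ be the least number of bicliques covering each pair $\{x,y\}$ exactly $w(x,y)$ times. A coordinate of an addressing is the same thing as a biclique, so $N(G)=\operatorname{bp}(d_G)$. The parameter $\operatorname{bp}$ is subadditive. It does not increase when $w$ is pulled back along a map or extended by zero to a larger set.

## 2. Proof of Theorem 1

For a $k$-set $S$ and $0\le i\le n$, let $z_i(S)=|S\cap\{1,\dots,i\}|\bmod 2$. Use coordinates $(i,\varepsilon)\in[n-1]\times\{0,1\}$. In coordinate $(i,\varepsilon)$, give $S$ the symbol $[i\in S]$ if $z_{i-1}(S)=\varepsilon$, and the symbol $*$ otherwise.

For two $k$-sets $S,T$, put $\delta_i=z_i(S)+z_i(T)\bmod 2$. Then $\delta_0=\delta_n=0$, and $\delta_i\ne\delta_{i-1}$ exactly when $i\in S\triangle T$. So the sequence $\delta$ changes from $0$ to $1$ exactly $|S\triangle T|/2=|S\setminus T|$ times, and never at $i=n$.

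The distance between the two addresses is the number of $i\le n-1$ with $\delta_{i-1}=0$ and $i\in S\triangle T$. This counts precisely those changes. Finally, coordinate $(1,1)$ contains only $*$ and can be deleted, leaving $2n-3$ coordinates. ∎

The same proof addresses the halved $n$-cube, since it uses only $|S|\equiv|T|\pmod 2$.

## 3. Proof of Theorem 2

The lower bound $n-1$ is known, so we prove the upper bound, for large $n$.

We arrange the ground set in columns of height $m$ and use one block of $m-1$ coordinates for each column. Several elements of a set may share a column. Each element therefore writes its height in the blocks of the *other* columns on a line through its own. We then show that the missing distance is nonnegative and can be supplied by $o(n)$ bicliques.

The use of hashing is in the spirit of Rohatgi, Urschel and Wellens [5], who covered every edge of $K_n$ a fixed number of times with $(1+o(1))n$ bicliques.

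### 3.1 Parameters and directions

By Bertrand's postulate, choose a prime $r$ with $r^{183}\le n<(2r)^{183}$. Since $k\le n^{1/400}$, we may assume $185k^2<r$. Let $\mathbb F$ be the field of order $q=r^9$, and put
$$Y=\mathbb F^{20},\qquad m=\lceil n/|Y|\rceil=\Theta(r^3).$$
Then $|Y|\le n/r^3$ and $(m-1)|Y|<n\le m|Y|\le 2n$. It suffices to address all $k$-subsets of $[m]\times Y$ with $n+O(n/r)$ coordinates.

Call the elements $\sigma\in\mathbb F_r$ *seeds*. Fix an $\mathbb F_r$-linear identification of $Y$ with the polynomials over $\mathbb F_r$ of degree less than $180$. Let $\psi_\sigma:Y\to\mathbb F_r$ be evaluation at $\sigma$. Every $\mathbb F_r$-linear functional on $Y$ is the trace of an $\mathbb F$-linear functional. Hence $\ker\psi_\sigma$ contains an $\mathbb F$-hyperplane $H_\sigma$.

For each seed $\sigma$, choose vectors
$$e_\sigma,\qquad p_{\sigma,u,h}\quad(u\in\mathbb F_r,\ h\in[m]),\qquad f_{\sigma,u,i}\quad(u\in\mathbb F_r,\ i\in[2k])$$
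in $H_\sigma$, called the *directions of seed $\sigma$*. There are $\Delta=O(r^5)$ directions in all. We require that any twelve of them, from any seeds, be linearly independent over $\mathbb F$. A greedy choice works: each new vector must avoid at most $(\Delta q)^{11}=O(r^{154})$ vectors, while $|H_\sigma|=r^{171}$.

A *line* is a set $y+\mathbb Fv$ with $v$ one of these directions. There are $\Delta|Y|/q=O(|Y|/r^4)$ lines.

For distinct directions $v_1,\dots,v_l$ with $l\le4$, define the *cell*
$$\langle v_1,\dots,v_l\rangle=\Big\{\sum_i c_iv_i:\ c_i\in\mathbb F\setminus\{0\}\Big\},\qquad \langle\,\rangle=\{0\}.$$
Different cells are disjoint, and each is closed under negation. Two cells whose lists differ by one extra direction $v$ together form a disjoint union of lines of direction $v$.

### 3.2 Seeds and tags

An element $s=(h,y)$ has *height* $h(s)=h$ and *position* $\bar s=y$. Assign to each $k$-set $S$ a seed $\sigma=\sigma(S)$ such that, for all $s,s'\in S$:

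* **(S1)** If $\bar s\ne\bar s'$, then $\psi_\sigma(\bar s)\ne\psi_\sigma(\bar s')$.
* **(S2)** In any expression of $\bar s-\bar s'$ as a linear combination of at most six distinct directions, every direction of seed $\sigma$ has coefficient zero.

Such a seed exists. A pair of distinct positions excludes at most $179$ seeds through (S1). It excludes at most six through (S2), since by twelve-wise independence the nonzero terms of such an expression are unique. Equal positions exclude no seed, and $185k^2<r$.

The *tag* of $s\in S$ is $\tau_s=(\sigma,u,h,i)$, where $\sigma=\sigma(S)$, $u=\psi_\sigma(\bar s)$ and $h=h(s)$. The *rank* $i=\operatorname{rk}(s)$ is the number of elements of $S$ with position $\bar s$ and height at most $h$. Put $p_s=p_{\sigma,u,h}$. Elements and subsets of $S$ always carry the tags they have in $S$.

By (S1), distinct elements of $S$ have distinct pairs $(u,h)$ and distinct pairs $(u,i)$. There are $r^2mk$ possible tags, so
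$$\#\text{tags}\cdot\#\text{lines}=O(kn/r^2).\tag{1}$$

### 3.3 The main coordinates

Fix words $w_1,\dots,w_m$ of length $m-1$ at pairwise distance one, using the partition of $K_m$ into stars. By (S2), the punctured lines $\bar s+\langle p_s\rangle$, $s\in S$, are pairwise disjoint.

Give $S$ one block of length $m-1$ for every $x\in Y$. This block is $w_{h(s)}$ if $x\in\bar s+\langle p_s\rangle$ for some $s\in S$, and is all $*$ otherwise. This uses fewer than $n$ coordinates.

Let $s\in S$ and $t\in T$ have different heights. Then $p_s$ and $p_t$ are independent. So the two punctured lines meet in one point if $\bar t-\bar s\in\langle p_s,p_t\rangle$, and are otherwise disjoint. The distance supplied by the main coordinates is therefore $\mu(S,T)$, where for $C\subseteq S$ and $C'\subseteq T$ we put
$$\mu(C,C')=\#\{(s,t)\in C\times C':\ h(s)\ne h(t),\ \bar t-\bar s\in\langle p_s,p_t\rangle\}.$$

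It remains to prove that the symmetric function
$$R(S,T)=k-|S\cap T|-\mu(S,T)$$
is nonnegative and satisfies $\operatorname{bp}(R)=O(n/r)$.

### 3.4 A tiling identity

Let $s\in S$ have tag $(\sigma,u,h,i)$, and let $\tau=(\sigma',u',h',j)$ be any tag. Put
$$e=e_\sigma,\qquad f=f_{\sigma,u,i+j},\qquad p'=p_{\sigma',u',h'}.$$
We define a set $Z(s,\tau)$ as a disjoint union of a cell $E(s,\tau)$, the cell $\langle f\rangle$, and some lines, which we call *inner lines*.

* If $h=h'$, let $E(s,\tau)=\{0\}$. The inner lines are the lines of direction $f$ that partition $\langle e\rangle\cup\langle e,f\rangle$.
* If $h\ne h'$, let $(a,b)=(p_s,p')$ when $h<h'$, and $(a,b)=(p',p_s)$ otherwise. Let $E(s,\tau)=\langle a,b\rangle$. The inner lines partition the three sets
$$\langle a,b,e\rangle\cup\langle a,b,e,f\rangle,\qquad \langle a,f\rangle\cup\langle a,b,f\rangle,\qquad \langle e,f\rangle\cup\langle a,e,f\rangle,$$
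and have directions $f$, $b$ and $a$ respectively.

In both cases the cells of $Z(s,\tau)$ also pair off by adding or removing $e$. So $Z(s,\tau)$ is a union of lines of direction $e$. No inner line contains $0$ or has direction $e$. Moreover, $0\in Z(s,\tau)$ if and only if $h=h'$.

**Lemma 5.** For fixed $S$ and $\tau$, the sets $\bar s+Z(s,\tau)$, $s\in S$, are pairwise disjoint.

*Proof.* Suppose that $s_1\ne s_2$ and $\bar s_1+z_1=\bar s_2+z_2$, with $z_l\in Z(s_l,\tau)$. Let $f_1,f_2$ be the corresponding directions $f$. By §3.2, $f_1\ne f_2$ and $p_{s_1}\ne p_{s_2}$.

The vector $\bar s_1-\bar s_2=z_2-z_1$ is a combination of $e,p',p_{s_1},p_{s_2},f_1,f_2$. After collecting equal directions, (S2) says that each direction of seed $\sigma$ has coefficient zero.

Suppose $z_1\notin\mathbb Fe$. From the list of cells, either $z_1$ involves $f_1$, or $h(s_1)\ne h'$ and $z_1$ involves $p_{s_1}\ne p'$. In either case this is a direction of seed $\sigma$ that does not occur in $z_2$, a contradiction.

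Thus $z_1\in\mathbb Fe$, and likewise $z_2\in\mathbb Fe$. This forces $h(s_1)=h'=h(s_2)$. The coefficient of $e$ in $z_2-z_1$ vanishes, so also $\bar s_1=\bar s_2$. Hence $s_1=s_2$, a contradiction. ∎

For $C\subseteq S$, Lemma 5 gives a partition of $Y$ into three kinds of pieces:

1. the sets $\bar s+E(s,\tau)$, for $s\in C$;
2. the set $O(C,j)=\bigcup_{s\in C}\big(\bar s+\langle f_{\sigma,\psi_\sigma(\bar s),\operatorname{rk}(s)+j}\rangle\big)$;
3. a family $\mathcal L(C,\tau)$ of lines, consisting of the translated inner lines and the lines of direction $e$ outside $\bigcup_{s\in C}(\bar s+Z(s,\tau))$.

The set $O(C,j)$ depends on $\tau$ only through the rank $j$.

Now let $C'\subseteq T$. The number of pairs $(s,t)\in C\times C'$ with $\bar t\in\bar s+E(s,\tau_t)$ is $|C\cap C'|+\mu(C,C')$. Each $\bar t$ lies in exactly one piece of the partition for $\tau_t$, so
$$|C'|-|C\cap C'|-\mu(C,C')=\sum_{t\in C'}[\bar t\in O(C,\operatorname{rk}t)]+\sum_{t\in C'}\ \sum_{\ell\in\mathcal L(C,\tau_t)}[\bar t\in\ell].\tag{2}$$
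Taking $C=S$ and $C'=T$ shows that $R\ge0$.

### 3.5 Pairs with different seeds

Order the seeds. For each seed $\sigma'$, each $y\in Y$ and each $j\in[k]$, take the biclique with sides
$$\{S:\sigma(S)<\sigma',\ y\in O(S,j)\}$$
and
$$\{T:\sigma(T)=\sigma',\ T\text{ has an element of position }y\text{ and rank }j\}.$$

For each tag $\tau$, with seed $\sigma'$ say, and each line $\ell$, take the biclique with sides
$$\{S:\sigma(S)<\sigma',\ \ell\in\mathcal L(S,\tau)\}$$
and
$$\{T:\ T\text{ has an element with tag }\tau\text{ and position in }\ell\}.$$

A set has at most one element with a given tag, and at most one with a given position and rank. So by (2), these bicliques cover each pair with different seeds exactly $R(S,T)$ times. They cover no pair with equal seeds. By (1), their number is $rk|Y|+O(kn/r^2)=O(n/r)$.

### 3.6 Pairs with the same seed

Fix $\sigma$ and consider only sets with this seed. For $u\in\mathbb F_r$, let $S^u=\{s\in S:\psi_\sigma(\bar s)=u\}$. Let $S^\#\subseteq\mathbb F_r\times[k]$ be the $k$-set $\{(u,i):i\le|S^u|\}$. Then $|S^\#\cap T^\#|=\sum_u\min(|S^u|,|T^u|)$.

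All directions of seed $\sigma$ lie in $\ker\psi_\sigma$, so $\mu(S^u,T^{u'})=0$ for $u\ne u'$. Consequently
$$R(S,T)=|S^\#\setminus T^\#|+\sum_u\rho(S^u,T^u),$$
where
$$\rho(C,C')=\min(|C|,|C'|)-|C\cap C'|-\mu(C,C').$$
By Theorem 1, the first term needs at most $2rk$ bicliques for each seed. The total over all seeds is $2r^2k=O(n/r)$.

Now fix $u$ as well. The function $\rho$ is symmetric and vanishes if either argument is empty. Call the nonempty sets that occur as $S^u$ *clusters*. By (S1), all elements of a cluster have the same position, and their tags are determined by $\sigma$ and the cluster. It suffices to decompose $\rho$ on the set of clusters.

Let $C,C'$ be clusters with positions $y,y'$. If $|C|\ge|C'|$, then (2) gives
$$\rho(C,C')=\omega(C,C')+\sum_v\rho_v(C,C'),\tag{3}$$
where $v$ ranges over the directions and
$$\omega(C,C')=\sum_{j\le|C'|}[y'\in O(C,j)]=\sum_{i\le|C|}\sum_{j\le|C'|}[y'-y\in\langle f_{\sigma,u,i+j}\rangle],$$
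$$\rho_v(C,C')=\#\{t\in C':\ y'+\mathbb Fv\in\mathcal L(C,\tau_t)\}.$$

**Symmetry.** The formula for $\omega$ is symmetric for clusters of any sizes. We claim that $\rho_v(C,C')=\rho_v(C',C)$ when $|C|=|C'|$.

For $s\in C$ and $t\in C'$, the sets $Z(s,\tau_t)$ and $Z(t,\tau_s)$ coincide and have the same inner lines, because $s$ and $t$ share $\sigma$ and $u$. If $v\ne e_\sigma$, then $\rho_v(C,C')$ counts the pairs $(s,t)$ for which $y'-y$ lies on an inner line of $Z(s,\tau_t)$ of direction $v$. This count is symmetric, since cells are closed under negation. The case $v=e_\sigma$ then follows from (3).

We may therefore extend each $\rho_v$ symmetrically to all pairs of clusters, and (3) remains true.

**Decomposing $\omega$.** This function vanishes when $y=y'$. Order $Y$. For each $y'\in\psi_\sigma^{-1}(u)$ and $j\in[k]$, take the biclique between

* the clusters $C$ with position less than $y'$ and $y'\in O(C,j)$, and
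* the clusters with position $y'$ and size at least $j$.

These bicliques realise $\omega$. Over all $\sigma$ and $u$ there are $rk|Y|=O(n/r)$ of them.

**Decomposing $\rho_v$.** Give a cluster $C$ with position $y$ the *key* $(|C|,\,y+\mathbb Fv)$. Order the keys by size, breaking ties arbitrarily. For each key $(\lambda,\ell)$ and each tag $\tau$ beginning with $(\sigma,u)$, take the biclique between

* the clusters $C$ with key greater than $(\lambda,\ell)$ and $\ell\in\mathcal L(C,\tau)$, and
* the clusters with key $(\lambda,\ell)$ that have an element with tag $\tau$.

These bicliques realise $\rho_v$ on pairs with different keys and cover no other pair. By (1), their number over all $\sigma,u,v$ is $O(k^2n/r^2)=O(n/r)$.

Finally, suppose that $C$ and $C'$ have the same key. Then the line $y'+\mathbb Fv$ contains $y$, so it is not a translated inner line. It belongs to $\mathcal L(C,\tau_t)$ exactly when $v=e_\sigma$ and no element of $C$ has height $h(t)$.

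Thus $\rho_v(C,C')=0$ if $v\ne e_\sigma$. If $v=e_\sigma$, then $\rho_v(C,C')$ is the Johnson distance between the sets of heights of $C$ and $C'$. By Theorem 1, this needs at most $2m$ bicliques for each key. The total over all $\sigma$, $u$ and keys is at most $2m\cdot r^2k|Y|/q=O(n/r)$.

We have proved $\operatorname{bp}(R)=O(n/r)$. Since $r>n^{1/183}/2$, Theorem 2 follows. ∎

## 4. Proof of Theorem 3

We combine the inertia argument of [4] with a parity argument and a count of addresses.

Take an addressing of length $N$. Let $a(S),b(S)\in\{0,1\}^N$ indicate the zeros and the ones in the address of $S$, and put $P_S=(a(S),b(S))\in\mathbb R^{2N}$. The bilinear form
$$B\big((a,b),(a',b')\big)=a\cdot b'+b\cdot a'$$
has signature $(N,N)$, and $B(P_S,P_T)=k-|S\cap T|$. Hence, whenever $\sum\xi_S=\sum\eta_S=0$,
$$B\Big(\sum\xi_SP_S,\sum\eta_SP_S\Big)=-\Big(\sum\xi_S\mathbf 1_S\Big)\cdot\Big(\sum\eta_S\mathbf 1_S\Big).\tag{4}$$

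For $2k\le l\le n$, let $U_l$ be the span of the vectors $P_S-P_T$ with $S,T\subseteq[l]$. By (4), $B$ is negative semidefinite on $U_n$, so $\dim U_n\le N$.

Also by (4), the map $\sum\xi_SP_S\mapsto\sum\xi_S\mathbf 1_S$, for $\sum\xi_S=0$, is well defined on $U_n$. It sends $U_l$ onto the zero-sum vectors supported on $[l]$. So the spaces $U_l$ increase strictly. Writing $\alpha=\dim U_{2k}$, we get
$$N\ge\alpha+n-2k.\tag{5}$$

For $1\le i\le 2k-2$, choose $k$-sets $S_i,T_i\subseteq[2k]$ with $S_i\setminus T_i=\{i\}$ and $T_i\setminus S_i=\{i+1\}$. Let $M$ be the integer matrix with rows $P_{S_i}-P_{T_i}$. Let $\Pi$ be the permutation matrix that exchanges the coordinates $a_j$ and $b_j$ for every $j$.

By (4), $M\Pi M^{\mathsf T}$ is tridiagonal, with $-2$ on the diagonal and $1$ next to it. Its determinant is $2k-1$. The Cauchy–Binet formula gives
$$1\equiv\sum_{|I|=2k-2}\det M_I\,\det M_{\Pi(I)}\pmod 2,$$
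where $M_I$ is the submatrix with column set $I$. The terms with $I\ne\Pi(I)$ cancel in pairs modulo $2$. So $\det M_I\ne0$ for some $I$ consisting of $k-1$ complete pairs $\{a_j,b_j\}$.

The coordinate functionals in $I$ are therefore independent on $U_{2k}$. Extend them by $\alpha-2k+2$ further coordinates to a basis of the dual of $U_{2k}$. For $S\subseteq[2k]$, these $\alpha$ coordinates determine $P_S$, and hence $S$. Each pair $(a_j,b_j)$ takes at most three values, since $(1,1)$ is impossible. Thus
$$\binom{2k}{k}\le3^{k-1}\,2^{\alpha-2k+2}.$$
Together with (5), this proves the theorem. ∎

## 5. Proof of Theorem 4

Let $D$ be the symmetric matrix with zero diagonal, entry $1$ on the edges of $G$, and entry $2$ on the non-edges. Whp $G$ has diameter two, and then $N(G)=\operatorname{bp}(D)$. So it suffices to bound $\operatorname{bp}(D)$.

### 5.1 The lower bound

**Lemma 6.** Fix an $n\times n$ matrix $E$ and a subspace $K\subseteq\mathbb R^n$ of dimension $s$. The probability that $x^{\mathsf T}(D-E)y=0$ for all $x,y\in K$ is at most $2^{-\binom s2}$.

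*Proof.* Choose a basis $x_1,\dots,x_s$ of $K$ and vertices $v_1,\dots,v_s$ with $x_i(v_j)=[i=j]$. Condition on all entries of $D$ except those between two of these vertices. For $i<j$, the equation $x_i^{\mathsf T}(D-E)x_j=0$ then prescribes $D(v_i,v_j)$. These entries are independent and uniform on $\{1,2\}$. ∎

Put $\Lambda=\log_2(n+1)$, $L=(n\Lambda)^{2/3}$ and $t=L/\Lambda$. Suppose that $D$ is realised by at most $n-3L$ bicliques $(A_i,B_i)$, with $1\le|A_i|\le|B_i|$. Call a biclique *small* if $|B_i|\le t$, and *large* otherwise.

Let $\ell$ be the number of small bicliques, and let $E$ be the sum of their adjacency matrices. Let $K$ be the space of vectors orthogonal to $\mathbf 1_{A_i}$ for every large biclique. Then $\dim K\ge3L+\ell$, and $D-E$ vanishes on $K\times K$.

We count the possible pairs $(K,E)$ for given $\ell$. Since $\sum|A_i||B_i|\le n^2$, the sets $A_i$ of the large bicliques have total size at most $n^2/t$. Listing their elements with separators shows that there are at most $(n+1)^{2n^2/t}=2^{2L^2}$ choices for $K$. There are at most $(n+1)^{2t\ell}=2^{2L\ell}$ choices for $E$.

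If $s\ge3L+\ell$, then $\binom s2\ge3L^2+3L\ell$. By Lemma 6, the probability that such a realisation exists is at most
$$\sum_{\ell\ge0}2^{-L^2-L\ell}=o(1).$$

### 5.2 A lemma on the $4\times4$ grid

Call $b:[4]^2\to\{1,2\}$ *realisable* if it is the degree function of a spanning subgraph of the $4\times4$ grid graph. Colour $(i,j)$ black if $i+j$ is even, and white otherwise. Call a vertex *marked* if it is black with $b=2$ or white with $b=1$.

A realisable $b$ is *balanced*, meaning that its sums over the two colours agree. Equivalently, exactly eight vertices are marked.

**Lemma 7.** A uniformly random $b$ is realisable with probability at least $81/512$.

*Proof.* There are $\binom{16}8=12870$ balanced functions. We bound the number that are not realisable.

For a monochromatic set $X$, let $\Gamma(X)$ be its neighbourhood, and let $\Gamma_2(X)$ be the set of vertices with at least two neighbours in $X$. Write $e(\cdot,\cdot)$ for the number of edges between two sets. Call $X$ *deficient* if
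$$b(X)>\sum_y\min\big(b(y),e(y,X)\big)=b(\Gamma_2(X))+|\Gamma(X)\setminus\Gamma_2(X)|.$$
Equivalently, fewer than $2|X|-|\Gamma(X)|$ vertices of $X\cup\Gamma_2(X)$ are unmarked.

By the max-flow min-cut theorem, a balanced $b$ that is not realisable has a deficient black set $X$. The set $X'$ of white vertices outside $\Gamma_2(X)$ is then also deficient, because balance gives $b(X')>b(\text{black}\setminus X)+e(X,X')$.

Name the black vertices $a=(1,1)$, $c=(2,2)$, $p=(1,3)$, $q=(3,1)$, and $a'=(4,4)$, $c'=(3,3)$, $p'=(2,4)$, $q'=(4,2)$. The neighbourhoods of the white vertices are
$$acp,\quad acq,\quad a'c'p',\quad a'c'q',\quad cc'pp',\quad cc'qq',\quad pp',\quad qq'.\tag{6}$$
The *mirror image* of a set is obtained by exchanging primed and unprimed letters.

Suppose that $|X|\ge5$, so that $X$ omits at most three black vertices. Then at most two of the first four sets in (6), and at most two of the last four, meet $X$ in fewer than two vertices. Hence $|X'|\le4$.

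So in every case there is an inclusion-minimal deficient set of size at most four, in one of the two colours. A reflection of the grid exchanges the colours, so we count for black sets and double. The following facts are read off from (6).

* If $|X|\le2$, then $|\Gamma(X)|\ge2|X|$, so $X$ is not deficient.
* If $|X|=3$, then $|\Gamma(X)|\ge5$, and deficiency requires equality. Equality holds for eight sets: $acp$, $acq$, $app'$, $aqq'$ and their mirror images. Each has $|\Gamma_2(X)|=3$, and so is deficient for $\binom{10}2=45$ balanced functions.
* If $|X|=4$, then $|\Gamma(X)|\ge6$. Equality holds for nine sets: $acpq$, $acpp'$, $acqq'$, their mirror images, and $aa'cc'$, $aa'pp'$, $aa'qq'$. Each has $|\Gamma_2(X)|\ge4$, and so is deficient for at most $1+8\cdot8=65$ balanced functions.

The remaining case is $|X|=4$ and $|\Gamma(X)|=7$. There are $4\binom54+2\binom44+2\binom64=52$ pairs consisting of a black $4$-set and a white vertex outside its neighbourhood. So there are $52-2\cdot9=34$ such sets $X$.

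In a minimal deficient set, no vertex has two neighbours outside $\Gamma_2(X)$, since deleting that vertex would preserve deficiency. Hence $|\Gamma_2(X)|\ge3$. At least seven specified vertices must then be marked, which leaves at most $9$ balanced functions.

The number of realisable functions is therefore at least
$$12870-2(8\cdot45+9\cdot65+34\cdot9)=10368=\tfrac{81}{512}\cdot2^{16}.\qquad∎$$

### 5.3 The upper bound

As in [1], we find a vertex set that is cheap to address and complete the addressing with stars. The gain comes from applying the second moment method to a large family of induced subgraphs. Alon, Bohman and Huang [2] used that strategy for biclique partitions of $G$ itself.

Let $d=\lceil3\log_2n\rceil+1$. Call an array of distinct vertices $(v_{g,i})_{g\in[d],\,i\in[4]}$ *good* if

1. for each $g$, the vertices $v_{g,1},v_{g,2},v_{g,3},v_{g,4}$ induce a $4$-cycle in this order;
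2. for all $g<h$, the function $(i,j)\mapsto D(v_{g,i},v_{h,j})$ is realisable.

**A good array gives $\operatorname{bp}(D)\le n-d+1$.** Let $W$ be its vertex set. We realise $D$ on $W$ with $3d$ bicliques $(\{v_{g,i},v_{g,i+1}\},B_{g,i})$, where $g\in[d]$ and $i\in[3]$.

First put $v_{g,3},v_{g,4}$ in $B_{g,1}$ and $v_{g,1},v_{g,4}$ in $B_{g,2}$. This realises $D$ on each $4$-cycle.

Next, for $g<h$, take a subgraph of the grid that witnesses condition 2. For each of its edges $(i,j)(i+1,j)$, put $v_{h,j}$ in $B_{g,i}$. For each of its edges $(i,j)(i,j+1)$, put $v_{g,i}$ in $B_{h,j}$. The pair $\{v_{g,i},v_{h,j}\}$ is then covered as many times as the degree of $(i,j)$, as required.

Now add the biclique $(W,V\setminus W)$ and order $V\setminus W$. For each $z\notin W$, add the star from $z$ to all its non-neighbours and to its earlier neighbours outside $W$. This realises $D$ with
$$3d+1+(n-4d)=n-d+1\le n-3\log_2n$$
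bicliques.

**A good array exists whp.** Fix $4d$ disjoint vertex classes $V_{g,i}$, each of size $M=\lfloor n/(4d)\rfloor$. Let $Z$ count the good arrays with $v_{g,i}\in V_{g,i}$ for all $g,i$. Put $\theta=(512/81)^{1/8}$. Since $(512/81)^3<256$, we have $\theta<2^{1/3}$.

Consider two arrays that agree exactly on a set $I\subseteq[d]\times[4]$, and let $i_g$ be the number of elements of $I$ with first coordinate $g$. The conditions for different indices $g$ and different pairs $g<h$ depend on disjoint sets of vertex pairs. Hence the ratio
$$\Pr(\text{both arrays are good})\big/\Pr(\text{a given array is good})^2$$
is a product of one factor for each $g$ and one for each pair $g<h$.

The factor for $g$ is $2^{\binom{i_g}2}\le4^{i_g}$.

For $g<h$, write $i=i_g$ and $j=i_h$. The factor is $1$ if $ij=0$. Otherwise, expose the sixteen entries of the first array. The second array has $16-ij$ unexposed entries and must be balanced. By Lemma 7, the factor is at most $\theta^8\beta(16-ij)$, where
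$$\beta(l)=2^{-l}\binom l{\lfloor l/2\rfloor}$$
is nonincreasing in $l$. We have
$$\beta(16-ij)\le\begin{cases}\beta(10)<1/4,&2\le i+j\le5,\\ \beta(4)=3/8,&6\le i+j\le7,\\ 1,&i+j=8.\end{cases}$$
In each case $\beta(16-ij)\le2^{-(8-i-j)/3}\le\theta^{i+j-8}$. So the factor is at most $\theta^{i+j}$.

The whole ratio is thus at most $(4\theta^d)^{|I|}$. At most a fraction $M^{-|I|}$ of all pairs of arrays agree exactly on $I$. Therefore
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\sum_I\Big(\frac{4\theta^d}{M}\Big)^{|I|}=\Big(1+\frac{4\theta^d}M\Big)^{4d}=1+o(1),$$
because $\theta^d=O(n^{3\log_2\theta})$ and $3\log_2\theta<1$. By Chebyshev's inequality, $Z>0$ whp. This completes the proof of Theorem 4. ∎

## 6. What remains open

For the middle layer, Theorems 1 and 3 place $N(J(n,\lfloor n/2\rfloor))/n$ between $1.207$ and $2$ for large $n$, but do not determine the constant. I do not know whether $N(J(n,k))=(1+o(1))n$ for all $k=o(n)$. For random graphs, the order of $n-N(G)$ remains undetermined.
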